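\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ra}{\longrightarrow}
\newcommand{\LUC}{\mathrm{LUC}}
\newcommand{\luc}{\mathrm{luc}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Coronas of locally compact groups]{The corona of a locally compact group determines the group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for noncompact locally compact groups $G$ and $H$, every continuous homomorphism of $G^{\luc}\setminus G$ onto $H^{\luc}\setminus H$ is induced by a continuous homomorphism of $G$ onto $H$. As a consequence we describe all weak$^*$ continuous isometric isomorphisms between the ideals $C_0(G)^\perp \subset \LUC(G)^*$ and $C_0(H)^\perp\subset \LUC(H)^*$, and see that they exist only when $G$ and $H$ are topologically isomorphic. This solves a problem of Zadeh (arXiv:1412.7169). For large classes of groups we also treat isomorphisms that are not assumed to be continuous.
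\end{abstract}

\maketitle

\section{Introduction}

For a noncompact locally compact group $G$, let $\LUC(G)$ be the algebra of bounded continuous complex functions $f$ on $G$ such that $s\mapsto f(s\,\cdot)$ is norm continuous. Its dual is a Banach algebra with the product
$$\langle mn,f\rangle=\langle m,nf\rangle,\qquad nf(s)=\langle n,f(s\,\cdot)\rangle .$$
The spectrum $G^{\luc}$ of $\LUC(G)$ is a compact subsemigroup of this algebra, and it contains $G$ as a dense open subgroup. The \emph{corona} $G^*=G^{\luc}\setminus G$ is an ideal of $G^{\luc}$. In the same way, $\LUC(G)^*=M(G^{\luc})$ is the $\ell^1$-sum of the measure algebra $M(G)$ and the ideal $C_0(G)^\perp=M(G^*)$ (see \cite{BJM} and \cite[Lemma 1.1]{GLL}).

The group can be read off from $G^{\luc}$, since it consists of the invertible elements. It is much less clear whether it can be recovered once it has been removed. For discrete groups, I. Protasov, J. Pym and D. Strauss proved that continuous homomorphisms of $G^*$ onto $H^*$ come from homomorphisms of $G$ onto $H$ (\cite[Theorem 6.2]{PPS}, in the form used in \cite{Z}). S. Zadeh deduced that a weak$^*$ continuous isometric isomorphism of $C_0(G)^\perp$ onto $C_0(H)^\perp$ forces $G$ and $H$ to be isomorphic, provided that one of them is discrete. She asked whether the theorem of \cite{PPS} holds for nondiscrete groups, and left open the problem of whether $G^*$ and $C_0(G)^\perp$ determine a nondiscrete $G$ (see \cite[Section 3]{Z}). She also identified an obstacle. The proof in \cite{PPS} depends on the corona being an $F$-space, and $G^*$ is an $F$-space only when $G$ is discrete.

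Here we answer both questions in the affirmative, with no restriction on the groups (Theorems~\ref{corona} and \ref{weakstar}). In place of the $F$-space property we use a lemma on weak$^*$ null sequences of measures, which holds for every $G$. A second difficulty, absent in the discrete case, is that an element of $G$ other than the identity may act trivially on the right of $G^*$. We deal with it by a fixed point argument.

Much of the proof makes no use of continuity. For instance, it shows that a discrete group is determined by the \emph{abstract} semigroup $\beta G\setminus G$, and that the abstract algebra $C_0(G)^\perp$ determines $M(G)$ among discrete or abelian groups (Theorems~\ref{abstract} and \ref{algebra}).

\smallskip

In what follows $G$ and $H$ are noncompact locally compact Hausdorff groups, $X=G^{\luc}$ and $Y=H^{\luc}$. A bar denotes closure in $X$ or $Y$, and $e$ is the identity. Groups carry the uniformity given by the conditions $st^{-1}\in V$, with $V$ a neighborhood of $e$, so that $\LUC(G)$ consists of the bounded uniformly continuous functions. We use the following known facts.

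\begin{description}
\item[Fact 1] The action $G\times X\ra X$ is jointly continuous. The map $m\mapsto mn$ is weak$^*$ continuous for every $n\in M(X)$, and so is $n\mapsto\mu n$ for every $\mu\in M(G)$. For $s\in G$ and $y\in X$, the measures $\delta_sm$ and $m\delta_y$ are the images of $m$ under $x\mapsto sx$ and $x\mapsto xy$ (see \cite{BJM,GLL}).
\item[Fact 2] If $s\in G$, $x\in X$ and $sx=x$, then $s=e$ (Veech \cite{V}).
\item[Fact 3] Every bounded uniformly continuous function on a set $A\subset G$ extends to an element of $\LUC(G)$ (Kat\v{e}tov \cite{K}). Hence every uniformly continuous map $A\ra G$ extends to a continuous map $\overline A\ra X$. Also, if $V$ is a neighborhood of $e$, $B\subset G$ and $VA\cap B=\emptyset$, then $\overline A\cap\overline B=\emptyset$. In particular $\overline{VA}$ is a neighborhood of $\overline A$.
\end{description}

A sequence in $G$ is called \emph{divergent} if it eventually leaves every compact set, that is, if all its cluster points lie in $G^*$. A subset of $G$ that is not relatively compact contains an infinite uniformly discrete set, and hence a divergent sequence.

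\smallskip

Our results belong to the line of work that starts with the theorems of Wendel \cite{W} and Johnson \cite{J}. These say that two locally compact groups are topologically isomorphic if their group algebras, respectively their measure algebras, are isometrically isomorphic. The same was proved for $\LUC(G)^*$ in \cite{LM}, for $L^1(G)^{**}$ in \cite{GLL}, and for $M(G)^{**}$ in \cite{DLS}. Each of those algebras comes with a canonical copy of $L^1(G)$, whereas $C_0(G)^\perp$ does not.

\section{Main results}

We begin with the semigroups. The continuous extension $X\ra Y$ of a continuous homomorphism $\psi:G\ra H$ is denoted by $\psi^{\luc}$.

\begin{thm}\label{corona}
Let $\varphi:G^*\ra H^*$ be a continuous surjective homomorphism. Then
\begin{enumerate}
\item\label{one} there is a unique continuous homomorphism $\psi:G\ra H$ such that $\varphi$ is the restriction of $\psi^{\luc}$ to $G^*$;
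\item\label{two} $\psi$ is proper and surjective, and it is a topological isomorphism if $\varphi$ is injective.
\end{enumerate}
\end{thm}

The corresponding statement for Banach algebras is the following.

\begin{thm}\label{weakstar}
Let $\Phi:C_0(G)^\perp\ra C_0(H)^\perp$ be a weak$^*$ continuous isometric algebra isomorphism. Then there are a topological isomorphism $\psi:G\ra H$ and a continuous character $\chi:G\ra\mathbb T$ such that
$$\langle\Phi(m),f\rangle=\langle m,\chi\cdot(f\circ\psi)\rangle$$
for all $m\in C_0(G)^\perp$ and $f\in\LUC(H)$.
\end{thm}

\begin{rem}
In \cite{Z} this formula is obtained for discrete groups, under the further assumption that $G$ is abelian or $\Phi$ is positive.
\end{rem}

We now drop continuity. Borrowing a term from dynamics, we call $k\in G$ \emph{homoclinic} if $g_jkg_j^{-1}\to e$ for every divergent sequence $(g_j)$. Equivalently, the set $\{g: gkg^{-1}\notin V\}$ is relatively compact for every neighborhood $V$ of $e$.

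Following Chou \cite{C}, $G$ is an \emph{$E$-group} if it has a subset $E$, not relatively compact, such that $\bigcap_{t\in E\cup E^{-1}}tVt^{-1}$ is a neighborhood of $e$ whenever $V$ is. Noncompact groups with small invariant neighborhoods (in particular the discrete and the abelian ones) are $E$-groups, and so are groups with noncompact center.

\begin{thm}\label{abstract}
Suppose that, in at least one of the groups $G$ and $H$, the identity is the only homoclinic element. Then every semigroup isomorphism $G^*\ra H^*$, continuous or not, extends uniquely to a semigroup isomorphism $G^{\luc}\ra H^{\luc}$. The extension maps $G$ onto $H$.

The hypothesis holds for every $E$-group, and for every group whose identity component is not compact.
\end{thm}

\begin{thm}\label{algebra}
Let $\Phi:C_0(G)^\perp\ra C_0(H)^\perp$ be an algebra isomorphism, with no continuity assumed.
\begin{enumerate}
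\item\label{alg1} If $G$ and $H$ are $E$-groups, then the algebras $M(G)$ and $M(H)$ are isomorphic.
\item\label{alg2} If $\Phi$ is isometric and $G$ is an $E$-group, then $G$ and $H$ are topologically isomorphic.
\item\label{alg3} The conclusion of {\rm(\ref{alg2})} also holds if $\Phi$ is isometric and $G$ is a connected Lie group whose Lie algebra is spanned by the elements $\xi$ such that $\exp(\mathbb R\xi)$ is not relatively compact.
\end{enumerate}
\end{thm}

Part (\ref{alg3}) applies to every noncompact connected Lie group that is semisimple, nilpotent, or simply connected and solvable. We do not know whether the conclusion of (\ref{alg2}) holds for all $G$. Example~\ref{sharp} shows that the groups need not be topologically isomorphic in Theorem~\ref{abstract} or in part (\ref{alg1}).

\section{Auxiliary results and proofs}

The next lemma is our substitute for the $F$-space property. The chart used in its proof is that of Pym's local structure theorem \cite{P}. A result related to part (b), on convergent sequences in the Samuel compactification of a Polish group, appears in \cite{BMT}.

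\begin{lem}\label{key}
{\rm(a)} If $(m_j)$ is a weak$^*$ null sequence in $M(X)$ and $F\subset X$ is closed with $GF=F$, then the restrictions $m_j|_F$ form a weak$^*$ null sequence.

{\rm(b)} If every cluster point of a sequence $(y_j,y_j')$ in $X\times X$ lies on the diagonal, then $y_j'=s_jy_j$ for all large $j$, where $s_j\in G$ and $s_j\to e$.
\end{lem}

\begin{proof}
Fix compact symmetric neighborhoods $U$ and $V$ of $e$ with $V^3\subset U$. Let $S\subset G$ be maximal with the property that $t't^{-1}\notin U$ for distinct $t,t'\in S$. Then $G=US$, and so $X=U\overline S$. By Fact 3, $C(\overline S)=\ell^\infty(S)$. Therefore, by Grothendieck's theorem \cite{G2}, weak$^*$ null sequences in $M(\overline S)$ are weakly null.

If $v,v'\in V$, $t,t'\in S$ and $v't'\in Vvt$, then $t=t'$. Thus $vt\mapsto t$ is a well defined, uniformly continuous map on $VS$. It extends to a continuous map $\pi:V\overline S\ra\overline S$, which satisfies $\pi(vp)=p$ for $v\in V$ and $p\in\overline S$. The interior $W$ of $V\overline S=\overline{VS}$ contains $\overline S$.

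(a) It suffices to prove that $m_j(F)\to0$, because this can then be applied to $(fm_j)$ for each $f\in C(X)$. Finitely many translates $uW$ cover $X$. Using a partition of unity and translating back, we may assume that all the $m_j$ are concentrated on $V\overline S$. Then $(\pi_*m_j)$ is weak$^*$ null in $M(\overline S)$, hence weakly null. Since $F\cap V\overline S=\pi^{-1}(F\cap\overline S)$, we get $m_j(F)=\pi_*m_j(F\cap\overline S)\to0$.

(b) Write $y_j=u_jp_j$ with $u_j\in U$ and $p_j\in\overline S$. As $U$ is compact and the action is jointly continuous, the cluster points of $(p_j,u_j^{-1}y_j')$ also lie on the diagonal. So for large $j$ the point $u_j^{-1}y_j'$ belongs to $W$, and can be written as $v_jq_j$ with $v_j\in V$ and $q_j\in\overline S$. Applying $\pi$, we see that $\delta_{p_j}-\delta_{q_j}$ is weak$^*$ null, hence weakly null, in $M(\overline S)$. By the Schur property of $\ell^1(\overline S)$ it tends to $0$ in norm.

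Thus, for large $j$, we have $p_j=q_j$ and $y_j'=s_jy_j$, where $s_j=u_jv_ju_j^{-1}$ lies in the compact set $UVU$. Every cluster point of $(s_j)$ fixes a point of $X$, so it equals $e$ by Fact 2.
\end{proof}

\begin{cor}\label{asym}
Let $y,y'\in X$. Then $xy=xy'$ for every $x\in G^*$ if and only if $y'=ky$ for a homoclinic $k\in G$.
\end{cor}

\begin{proof}
If $k$ is homoclinic and a net $(g_i)$ in $G$ converges to $x\in G^*$, then $xk=\lim(g_ikg_i^{-1})g_i=x$. This gives one implication. For the other, let $(g_j)$ be any divergent sequence. Lemma~\ref{key}(b) applies to $(g_jy,g_jy')$. Hence $y'=ky$ for some $k\in G$. By Fact 2 this $k$ is unique, and $g_jkg_j^{-1}=s_j\to e$.
\end{proof}

We write
$$N(G)=\{n\in M(X): mn=0\ \text{ for all } m\in M(G^*)\}.$$
Thus $n\in N(G)$ exactly when $nf\in C_0(G)$ for every $f\in\LUC(G)$. The point in the next lemma comes from the usual construction of right cancellable points (compare \cite{FP}). What we need in addition is the division property (b).

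\begin{lem}\label{divide}
There is $w\in G^*$ with the following properties.

{\rm(a)} The map $x\mapsto xw$ is injective on $X$. Hence $m\mapsto m\delta_w$ is an isometry of $M(X)$ onto $M(Xw)$.

{\rm(b)} If $n\in M(X)$ and $\delta_xn\in M(Xw)$ for every $x\in G^*$, then $n-n|_{Xw}\in N(G)$. In particular, if $y\in X$ and $G^*y\subset Xw$, then $y\in Xw$.
\end{lem}

\begin{proof}
Let $\kappa$ be the least cardinality of a cover of $G$ by compact sets; it is infinite. Take such a cover $\{K_\gamma:\gamma<\kappa\}$ with $e\in K_0$, and put $B_\gamma=\bigcup_{\beta\le\gamma}K_\beta$. Fix a compact symmetric neighborhood $U$ of $e$. We choose recursively
$$t_\gamma\notin\bigcup_{\beta<\gamma}B_\gamma^{-1}U^3B_\beta t_\beta ,$$
which is possible because the right-hand side is a union of fewer than $\kappa$ compact sets. Then $UB_\gamma t_\gamma\cap U^2B_\beta t_\beta=\emptyset$ whenever $\beta\ne\gamma$. So, if $A=\bigcup_\gamma B_\gamma t_\gamma$, the formula
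$$r(gt_\gamma)=g\qquad(g\in UB_\gamma)$$
defines a uniformly continuous map on $UA$. It extends to a continuous map $r:\overline{UA}\ra X$.

Let $w$ be a cluster point of the net $(t_\gamma)_{\gamma<\kappa}$. The $t_\gamma$ are distinct and form a uniformly discrete set, so $w\in G^*$. Each $g\in G$ belongs to $B_\gamma$ for all large $\gamma$, and therefore $gw\in\overline A$ and $r(gw)=g$. By continuity, $Xw\subset\overline A$ and $r(xw)=x$ for every $x\in X$. This proves (a).

The set $F=Xw$ is closed and invariant, and $\overline{UA}$ is a neighborhood of it. Choose $h\in C(X)$ equal to $1$ on $F$ and supported in the interior of $\overline{UA}$. Then $Pm=r_*(hm)\,\delta_w$ defines a weak$^*$ continuous projection of $M(X)$ onto $M(F)$.

Let $n$ be as in (b), put $n'=n-n|_F$, and let $(g_j)$ be divergent. Every weak$^*$ cluster point of the bounded sequence $m_j=\delta_{g_j}n$ has the form $\delta_xn$ with $x\in G^*$, so it is fixed by $P$. Hence $m_j-Pm_j$ is weak$^*$ null. By Lemma~\ref{key}(a), so is its restriction to $X\setminus F$, which is $\delta_{g_j}n'$. This means that $n'f(g_j)\to0$ for all $f\in\LUC(G)$. As $(g_j)$ was arbitrary, $n'\in N(G)$. The last assertion is the case $n=\delta_y$, since $N(G)$ contains no point mass.
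\end{proof}

\begin{prop}\label{ext}
Let $\varphi:G^*\ra H^*$ be a surjective homomorphism. Let $w\in H^*$ be given by Lemma~\ref{divide}, and choose $z\in G^*$ with $\varphi(z)=w$. Then the formula
\begin{equation}\label{defb}
\varphi(pz)=b(p)w\qquad(p\in X)
\end{equation}
defines a map $b:X\ra Y$ which extends $\varphi$, sends $G$ into $H$, and is continuous if $\varphi$ is. For $x,y\in G^*$ and $s\in G$ we have
\begin{equation}\label{rules}
\varphi(xs)=\varphi(x)b(s),\qquad \varphi(sy)=c(s,y)\varphi(y),
\end{equation}
where $c(s,y)\in H$ is uniquely determined and $c(s,y)b(s)^{-1}$ is homoclinic.
\end{prop}

\begin{proof}
For $x\in G^*$ we have $\varphi(x)\varphi(pz)=\varphi(xp)w$. Since $\varphi$ is onto, $H^*\varphi(pz)\subset Yw$. By Lemma~\ref{divide} there is a unique $b(p)\in Y$ satisfying (\ref{defb}), and cancelling $w$ gives $\varphi(xp)=\varphi(x)b(p)$. Clearly $b=\varphi$ on $G^*$. The assertion on continuity holds because $q\mapsto qw$ is a homeomorphism of $Y$ onto $Yw$.

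Now $\varphi(x)\varphi(sy)=\varphi(xs)\varphi(y)=\varphi(x)b(s)\varphi(y)$ for every $x\in G^*$. By Corollary~\ref{asym}, $\varphi(sy)=k\,b(s)\varphi(y)$ for a homoclinic $k\in H$, depending on $s$ and $y$. For $y=s^{-1}z$ this reads $w=k\,b(s)b(s^{-1})w$, so $k\,b(s)b(s^{-1})=e$. As $H^*$ is an ideal, $b(s)\in H$. For general $y$ we put $c(s,y)=k\,b(s)$. Uniqueness follows from Fact 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{corona}]
(\ref{one}) We keep the notation of Proposition~\ref{ext}; now $b$ is continuous. Fix $s\in G$. Our aim is to show that $c(s,y)$ does not depend on $y$.

\smallskip
{\bf Claim 1.} {\em The map $c(s,\cdot):G^*\ra H$ is continuous.}
\smallskip

We first check that $\{b(sg)b(g)^{-1}:g\in G\}$ is relatively compact. If not, there are $g_j\in G$ such that $(a_j'a_j^{-1})$ diverges, where $a_j=b(g_j)$ and $a_j'=b(sg_j)$. By continuity of $b$, the sequence $(g_j)$ diverges. Since $b(G^*)\subset H^*$, so do $(a_j)$ and $(a_j')$.

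Let $L$ be a $\sigma$-compact open subgroup of $H$ containing all the $a_j$ and $a_j'$. Let $C_1\subset C_2\subset\cdots$ be compact sets such that every compact subset of $L$ lies in one of them. Using the divergence of $(a_j)$, $(a'_j)$ and $(a_j'a_j^{-1})$, we pass to a subsequence for which
$$a_i'a_j^{-1}\notin C_l\quad\text{whenever }\max(i,j)\ge l .$$

Take a cluster point $x$ of $(g_j)$, put $t=c(s,x)$, and let $V\subset L$ be a compact neighborhood of $e$. For each $l$, the point $t\varphi(x)=\varphi(sx)$ lies in the closures of both $\{ta_j:j\ge l\}$ and $\{a_i':i\ge l\}$. By Fact 3, $Vt$ contains some $a_i'a_j^{-1}$ with $i,j\ge l$. So $Vt$ is a compact subset of $L$ contained in no $C_l$, a contradiction.

There is then a compact set $C\subset H$ with $b(sg)\in Cb(g)$ for all $g\in G$. Passing to limits, $\varphi(sy)\in C\varphi(y)$ for all $y\in G^*$. Thus $c(s,\cdot)$ takes its values in $C$. Its graph $\{(y,t):\varphi(sy)=t\varphi(y)\}$ is closed, and the claim follows.

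\smallskip
{\bf Claim 2.} {\em The map $c(s,\cdot)$ is constant.}
\smallskip

For $x,y\in G^*$ we have $\varphi(sxy)=\varphi(sx)\varphi(y)=c(s,x)\varphi(xy)$, so $c(s,xy)=c(s,x)$. It follows that
$$c(s,xp)=c(s,xpx)=c(s,x)\qquad(x\in G^*,\ p\in X).$$
Let $h:H\ra\mathbb R$ be continuous. By Claim 1, $h\circ c(s,\cdot)$ has an extension $f\in C(X)$. Put $f_p(x)=f(xp)$. The map $p\mapsto f_p(x)$ is continuous when $x\in G$, and constant when $x\in G^*$. Hence $\{f_p:p\in X\}$ is a bounded and pointwise compact subset of $C(X)$. By Grothendieck's criterion \cite{G1} it is weakly compact.

Consequently the closed convex hull $Q$ of $\{f_g:g\in G\}$ is weakly compact. The right translations by elements of $G$ form a group of linear isometries of $C(X)$ preserving $Q$. By the Ryll-Nardzewski theorem they have a common fixed point in $Q$, and this must be a constant function. But all elements of $Q$ agree with $f$ on $G^*$. So $h\circ c(s,\cdot)$ is constant for every $h$, which proves the claim.

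\smallskip

By (\ref{defb}), $c(s,z)=b(s)$. Therefore the continuous map $\psi=b|_G$ satisfies
\begin{equation}\label{equiv}
\varphi(sy)=\psi(s)\varphi(y)\qquad(s\in G,\ y\in G^*).
\end{equation}
Together with Fact 2, this shows that $\psi$ is a homomorphism. Since $b$ is continuous, $b=\psi^{\luc}$. Any continuous homomorphism inducing $\varphi$ satisfies (\ref{equiv}), so $\psi$ is unique.

\medskip

(\ref{two}) If $C\subset H$ is compact, then $b^{-1}(C)$ is compact and contained in $G$. Thus $\psi$ is proper, and $H'=\psi(G)$ is a closed noncompact subgroup of $H$. Moreover $\overline{H'}=b(X)\supset H^*$.

Let $V$ be a neighborhood of $e$ in $H$. By Fact 3 the closure of $H\setminus VH'$ misses $H^*$, so $H\setminus VH'$ is relatively compact in $H$. Being a union of cosets $tH'$, it is empty. Hence $H'$ is dense, and $H'=H$.

Finally, if $\varphi$ is injective, then so is $\psi$, by (\ref{equiv}) and Fact 2. A proper continuous bijection of locally compact spaces is a homeomorphism.
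\end{proof}

\begin{rem}\label{extreme}
Let $\Phi:M(G^*)\ra M(H^*)$ be any isometric algebra isomorphism. It maps the extreme points of one unit ball onto those of the other. So
$$\Phi(\delta_x)=\alpha(x)\delta_{\varphi(x)}\qquad(x\in G^*),$$
where $\varphi:G^*\ra H^*$ is a semigroup isomorphism and $\alpha:G^*\ra\mathbb T$ is a homomorphism. We use this notation whenever $\Phi$ is isometric.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{weakstar}]
Weak$^*$ continuity of $\Phi$ makes $\alpha(x)=\langle\Phi(\delta_x),1\rangle$ continuous, and then $\varphi$ is continuous too. By Theorem~\ref{corona}, $\varphi$ is induced by a topological isomorphism $\psi$.

For $p\in X$ and $x,y\in G^*$ we have $\alpha(x)\alpha(py)=\alpha(xp)\alpha(y)$. Hence $\chi(p)=\alpha(py)/\alpha(y)$ is independent of $y$. It follows that $\chi:X\ra\mathbb T$ is a continuous homomorphism extending $\alpha$. The required formula thus holds for point masses. It holds in general because their linear span is weak$^*$ dense in $M(G^*)$.
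\end{proof}

\begin{proof}[Proof of Theorem~\ref{abstract}]
Let $\varphi:G^*\ra H^*$ be an isomorphism. Replacing it by its inverse if necessary, we assume that $e$ is the only homoclinic element of $H$. By Proposition~\ref{ext}, $\varphi(py)=b(p)\varphi(y)$ for all $p\in X$ and $y\in G^*$. Thus $b(pq)w=\varphi(pqz)=b(p)b(q)w$, and $b$ is a homomorphism. It is the only one extending $\varphi$, since any such extension satisfies (\ref{defb}).

Let $k\in G$ be homoclinic. Then $\varphi(x)=\varphi(xk)=\varphi(x)b(k)$ for all $x\in G^*$. By Corollary~\ref{asym}, $b(k)$ is homoclinic, so $b(k)=e$. Hence $\varphi(kz)=\varphi(z)$, and $k=e$.

The first paragraph therefore applies to $\varphi^{-1}$ as well, and gives a homomorphism $b':Y\ra X$. We have $b'(b(p))y=py$ for all $p\in X$ and $y\in G^*$. Taking $y$ as in Lemma~\ref{divide}, we see that $b'\circ b$ is the identity. By symmetry so is $b\circ b'$. Thus $b$ is an isomorphism, and $b(G)=H$.

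\medskip

It remains to prove the last assertion. Let $k\in G$ be homoclinic. If $G$ is an $E$-group and $V$ is a neighborhood of $e$, then some $g\in E$ satisfies $gkg^{-1}\in\bigcap_{t\in E}tVt^{-1}$. So $k\in V$ for every $V$, and $k=e$.

Suppose next that the identity component of $G$ is not compact. By the Gleason--Yamabe theorem, $G$ has an open subgroup $G_1$ with arbitrarily small compact normal subgroups $K$ such that $G_1/K$ is a Lie group. After conjugating $k$, we may assume that $k\in G_1$. Its image $\dot k$ in $G_1/K$ is homoclinic. The identity component of $G_1/K$ is not compact, so it contains an element $a$ generating an infinite discrete subgroup. Then
$$\Ad(a)^j\,(\Ad(\dot k)-1)\,\Ad(a)^{-j}\to0\qquad\text{as } j\to\pm\infty .$$
Under an invertible linear map of a finite-dimensional space, only the zero vector has an orbit tending to $0$ in both directions. So $\Ad(\dot k)=1$. Hence $\dot k$ commutes with $a$, and being homoclinic it is trivial. As $K$ is arbitrarily small, $k=e$.
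\end{proof}

Two more results are needed for Theorem~\ref{algebra}.

\begin{lem}\label{ann}
If $G$ is an $E$-group, then $N(G)\subset M(G^*)$.
\end{lem}

\begin{proof}
Let $n=\mu+m\in N(G)$, with $\mu\in M(G)$ and $m\in M(G^*)$. We must show that $\int f\,d\mu=0$ for every continuous $f:G\ra[0,1]$ with compact support.

Take compact sets $C_1\subset C_2\subset\cdots$, containing $e$ and the support of $f$, with $|\mu|(G\setminus C_j)\to0$. Fix a compact symmetric neighborhood $U$ of $e$. Choose $t_j\in E$ so that $Ut_jC_j\cap Ut_iC_j=\emptyset$ for $i<j$; at each step only a compact set has to be avoided. The sequence $(t_j)$ diverges. For $J\subset\mathbb N$ put
$$f_J=\sum_{j\in J}f(t_j^{-1}\,\cdot).$$
If $v\in U$ and $g\in G$, at most one index $j$ contributes to $f_J(vg)-f_J(g)$. Also $t_j^{-1}vt_j\to e$ uniformly in $j$ as $v\to e$. Hence $f_J\in\LUC(G)$.

Let $\mathcal J$ be an uncountable family of infinite subsets of $\mathbb N$ with finite pairwise intersections. A finite change of $J$ does not affect $f_J$ on $G^*$, so $\sum_{J\in\mathcal J}f_J\le1$ on $G^*$. For each $i$, therefore, $\langle\delta_{t_i}|m|,f_J\rangle\neq0$ for only countably many $J\in\mathcal J$. We can thus fix $J\in\mathcal J$ with $mf_J(t_i)=0$ for all $i$. If $i\in J$, then $f_J(t_is)=f(s)$ for all $s\in C_i$. Letting $i\to\infty$ in $J$, we obtain
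$$0=\lim nf_J(t_i)=\lim\int f_J(t_is)\,d\mu(s)=\int f\,d\mu ,$$
as required.
\end{proof}

\begin{prop}\label{central}
Suppose that $e$ is the only homoclinic element of $G$. Let $\Phi:M(G^*)\ra M(H^*)$ be an isometric algebra isomorphism, and let $b:X\ra Y$ be the isomorphism extending the map $\varphi$ of Remark~\ref{extreme}. If $a\in G$ generates an infinite discrete subgroup, then the restriction of $b$ to the centralizer $A$ of $a$ in $G$ is continuous.
\end{prop}

\begin{proof}
Put $t_j=a^{2^j}$ and $T=\{t_j:j\in\mathbb N\}$, and let $x$ be a cluster point of $(t_j)$. Let $U$ be a compact symmetric neighborhood of $e$. If $g\notin U$, then $t_it_j^{-1}\in Ug$ for only finitely many pairs $(i,j)$, so $gt_j\notin UT$ for large $j$. It follows that $G^*x\subset\overline{G\setminus UT}$, and this set does not contain $x$. Hence, if $v\in G^*$ is given by Lemma~\ref{divide},
\begin{equation}\label{disj}
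Gxv\cap G^*xv=\emptyset .
\end{equation}

Let $\mu\in L^1(A)\subset M(G)$ be a probability measure. It commutes with each $\delta_{t_j}$, and so with $\delta_x$, by Fact 1. Put $m=\mu\delta_{xv}=\delta_x(\mu\delta_v)$. For every $p\in X$,
\begin{equation}\label{left}
\Phi(\delta_pm)=\Phi(\delta_{px})\Phi(\mu\delta_v)=\frac{\alpha(px)}{\alpha(x)}\,\delta_{b(p)}\Phi(m).
\end{equation}

Suppose that $s_i\to e$ in $A$ and that $b(s_i)$ converges in $Y$, say to $b(p)$. By compactness of $Y$, it is enough to show that $p=e$. We have $\delta_{s_i}m\to m$ in norm. Apply (\ref{left}) to $s_i$, take weak$^*$ limits along a subnet on which the scalars converge, and apply (\ref{left}) to $p$. This shows that $\delta_pm$ is a multiple of $m$. Both are probability measures, so
$$(\delta_p\mu)\delta_{xv}=\mu\delta_{xv}.$$
By (\ref{disj}), $p$ cannot belong to $G^*$. Since $s\mapsto sxv$ is injective on $G$, we get $\delta_p\mu=\mu$. This holds for every $\mu$ as above, and so $p=e$.
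\end{proof}

\begin{proof}[Proof of Theorem~\ref{algebra}]
We start with a construction valid for all $G$ and $H$. Let $v\in G^*$ and $w\in H^*$ be given by Lemma~\ref{divide}. For $\nu\in M(X)$ put $n=\Phi(\nu\,\Phi^{-1}(\delta_w))$, and define $\Theta(\nu)\in M(Y)$ by
$$\Theta(\nu)\delta_w=n|_{Yw}.$$
The map $\Theta$ is linear and extends $\Phi$. For every $m\in M(G^*)$ we have $\Phi(m)n=\Phi(m\nu)\delta_w\in M(Yw)$. By Lemma~\ref{divide}(b), $n-\Theta(\nu)\delta_w\in N(H)$. Cancelling $\delta_w$, we obtain
\begin{equation}\label{theta}
\Phi(m\nu)=\Phi(m)\Theta(\nu)\qquad(m\in M(G^*),\ \nu\in M(X)).
\end{equation}
In the same way, $\Phi^{-1}$ and $v$ give a map $\Theta':M(Y)\ra M(X)$. From (\ref{theta}) and its analogue for $\Theta'$ we deduce that, for $\nu,\nu'\in M(X)$ and $\rho\in M(Y)$,
\begin{gather*}
\Theta(\nu\nu')-\Theta(\nu)\Theta(\nu')\in N(H),\\
\Theta'\Theta(\nu)-\nu\in N(G),\qquad \Theta\Theta'(\rho)-\rho\in N(H).
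\end{gather*}

\medskip

(\ref{alg1}) By Lemma~\ref{ann}, $N(G)\subset M(G^*)$ and $N(H)\subset M(H^*)$. So $\Theta$ and $\Theta'$ induce mutually inverse algebra isomorphisms between $M(X)/M(G^*)=M(G)$ and $M(Y)/M(H^*)=M(H)$.

\medskip

(\ref{alg2}) Now $\Theta$ and $\Theta'$ are contractive. If we show that $N(H)\subset M(H^*)$, then the argument of (\ref{alg1}) gives an isometric isomorphism of $M(G)$ onto $M(H)$, and Johnson's theorem \cite{J} finishes the proof.

Put $y=\varphi(v)$. We check that $p\mapsto py$ is injective on $Y$. It is injective on $H^*$, because $\varphi$ is an isomorphism. So $py=p'y$ implies $xp=xp'$ for all $x\in H^*$. By Corollary~\ref{asym}, $p'=kp$ for some $k\in H$, and $k=e$ by Fact 2. Consequently $\delta_y$ can be cancelled on the right in $M(Y)$.

Next let $\rho\in M(Y)$ be positive, put $n=\Phi^{-1}(\rho\,\Phi(\delta_v))$, and fix $x\in G^*$. The norm is multiplicative on positive measures and $\Phi$ is isometric, so $\|\delta_xn\|=\|\rho\|=\|n\|$. On the other hand $\delta_xn=\delta_x(n|_{Xv})$, since $n-n|_{Xv}\in N(G)$. Hence $\|n\|\le\|n|_{Xv}\|$, that is, $n=n|_{Xv}$. By linearity,
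$$\rho\,\Phi(\delta_v)=\Phi(\Theta'(\rho)\delta_v)\qquad\text{for all }\rho\in M(Y).$$

If $\rho\in N(H)$, the analogue of (\ref{theta}) shows that $\Theta'(\rho)\in N(G)$, so $\Theta'(\rho)\in M(G^*)$ by Lemma~\ref{ann}. The last formula then becomes $\rho\delta_y=\Phi(\Theta'(\rho))\delta_y$. Thus $\rho=\Phi(\Theta'(\rho))\in M(H^*)$.

\medskip

(\ref{alg3}) By Theorem~\ref{abstract}, $e$ is the only homoclinic element of $G$, and the extension $b$ of $\varphi$ restricts to a group isomorphism $\psi:G\ra H$. Take a basis $\xi_1,\dots,\xi_d$ of the Lie algebra such that no $\exp(\mathbb R\xi_i)$ is relatively compact. By Weil's lemma each $\exp\xi_i$ generates an infinite discrete subgroup. So $t\mapsto\psi(\exp t\xi_i)$ is continuous, by Proposition~\ref{central}. The map
$$(t_1,\dots,t_d)\mapsto\exp(t_1\xi_1)\cdots\exp(t_d\xi_d)$$
is a local homeomorphism at $0$, and hence $\psi$ is continuous. Since $G$ is $\sigma$-compact and $H$ is locally compact, $\psi$ is also open.
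\end{proof}

We end with examples concerning the hypotheses and conclusions above.

\begin{ex}
Let $G=(\mathbb Z/2\mathbb Z)^{\mathbb Z}\rtimes\mathbb Z$, where the first factor has the product topology and $\mathbb Z$ acts by the shift. Every finitely supported sequence $k$ is homoclinic, so $xk=x$ for all $x\in G^*$. For such groups, the elements of $G$ cannot be told apart by their right action on the corona. This is the situation for which Claims 1 and 2 are needed.
\end{ex}

\begin{ex}\label{sharp}
If $K$ is a compact group, then $(K\times\mathbb Z)^*=K\times\mathbb Z^*$. Let $\Sigma$ be the dual of the discrete group $\mathbb Q$. The compact groups $\mathbb T$ and $\mathbb T\times\Sigma$ are isomorphic as abstract groups, and have different dimensions. So $\mathbb T\times\mathbb Z$ and $\mathbb T\times\Sigma\times\mathbb Z$ have algebraically isomorphic coronas, although they are not topologically isomorphic. Thus continuity cannot be omitted in Theorem~\ref{corona}.

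If instead $K$ is either of the two groups of order $4$, then $C_0(K\times\mathbb Z)^\perp$ is isomorphic to the direct sum of four copies of $M(\mathbb Z^*)$. Thus the word ``isometric'' cannot be omitted in Theorem~\ref{weakstar} or in Theorem~\ref{algebra}(\ref{alg2}).
\end{ex}

\end{document}
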